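\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\sH}{\mathsf H}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Fullness of Mixed $q$-Gaussian Algebras at the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For an arbitrary index set $I$ and an arbitrary real symmetric matrix $Q=(q_{ij})_{i,j\in I}$ with $|q_{ij}|\le1$, we characterize fullness and amenability of the mixed $q$-Gaussian von Neumann algebra $\Gamma_Q(\cH_\R)$. It is a full factor if and only if it is a factor and some finite set $F\subseteq I$ satisfies $\sup_{j\notin F}\min_{i\in F}|q_{ij}|<1$. In particular, with finitely many generators, H.~Yang's criterion for factoriality already implies a spectral gap. We also decide exactly when all central nets come from the center. When the fields are bounded, we show that factoriality is equivalent to simplicity, and to uniqueness of the trace, of the $C^*$-algebra they generate.
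\end{abstract}
\maketitle

\section{Introduction}
This paper studies central nets in the mixed $q$-Gaussian von Neumann algebra $\M=\Gamma_Q(\cH_\R)$ on the whole range $-1\le q_{ij}\le1$. These algebras were constructed by Bo\.zejko and Speicher \cite{BS94}. They are generated by self-adjoint fields $W_i$, $i\in I$, and carry a trace $\tau$. A \emph{central net} is a bounded net $(x_\lambda)$ in $\M$ with $\|[x_\lambda,y]\|_2\to0$ for every $y\in\M$. A finite factor is \emph{full} if $\|x_\lambda-\tau(x_\lambda)\|_2\to0$ for every central net. For a $\mathrm{II}_1$ factor this is the absence of property Gamma.

Much is known when $\sup_{i,j}|q_{ij}|<1$ and $|I|\ge2$. Factoriality is due to Ricard \cite{Ric05} for constant $Q$ and to Skalski and Wang \cite{SW18} in general. Nou \cite{Nou04} proved nonamenability, and \'Sniady \cite{Sni04} proved fullness in large dimension. For every finite $I$, fullness follows from Dabrowski's theorem \cite{Dab10} and the conjugate variables of Miyagawa and Speicher \cite{MS23}; see \cite{Kum23,ZY23} for generalizations. Recently Amrutam, Jekel and Wasilewski \cite{AJW26} obtained a spectral gap and simplicity of the associated $C^*$-algebra, and Amrutam, Chen and Wasilewski \cite{ACW26} proved that this $C^*$-algebra is selfless.

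At the boundary the fields satisfy algebraic relations or are unbounded, and these arguments do not apply. If $I$ is finite and all off-diagonal entries are $0$ or $1$, then $\M$ is a graph product. In that case fullness and amenability were characterized by Charlesworth, de Santiago, Hayes, Jekel, Kunnawalkam Elayavalli and Nelson \cite{CSHJKN}, using amalgamated free products. For general $Q$, the closest earlier work is that of H.~Yang \cite{Yan26}, who computed the center in terms of the following graph.

\begin{definition}
The \emph{strict graph} $G_s$ has vertex set $I$, and distinct $i,j$ are adjacent when $|q_{ij}|<1$. Let $S$ be its set of isolated vertices. Let $V$ be the union of $S$ and of all two-vertex components $\{a,b\}$ with $q_{aa}=q_{bb}=-1$. We call a finite set $A\subseteq I$ \emph{nonelementary} if it is connected in $G_s$, has at least two elements, and is not a pair $\{a,b\}$ with $q_{aa}=q_{bb}=-1$.
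\end{definition}

Thus $I\setminus V$ is the union of the nonelementary sets. By \cite[Theorem~1.2]{Yan26}, $\M$ is a factor exactly when the following conditions hold.
\begin{enumerate}
\item[(1)] $q_{ii}=-1$ for all $i\in S$.
\item[(2)] $V=S$.
\item[(3)] For each nonempty finite $A\subseteq S$, some $k\in I$ satisfies $\prod_{j\in A\setminus\{k\}}q_{kj}=-1$.
\end{enumerate}
Our main theorem passes from central elements to central nets, with no restriction on $Q$ or $I$.

\begin{theorem}\label{thm:full}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\M$ is a full factor.
\item[(b)] There are a finite set $F\subseteq I$ and a constant $C$ such that
\[
\|x-\tau(x)\|_2^2\le C\sum_{i\in F}\|[W_i,x]\|_2^2\qquad(x\in\M).
\]
\item[(c)] Conditions \textup{(1)--(3)} hold, and
\begin{enumerate}
\item[(4)] there are a finite set $F\subseteq I$ and $\theta<1$ such that $\min_{i\in F}|q_{ij}|\le\theta$ for all $j\in I\setminus F$.
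\end{enumerate}
\end{enumerate}
In particular, if $I$ is finite, then $\M$ is full whenever it is a factor.
\end{theorem}

Condition (4) matters even when all entries lie in $(-1,1)$. For $I=\{1,2,\dots\}$ and $q_{ij}=1-2^{-\max(i,j)}$, the algebra $\M$ is a factor with property Gamma. We also treat algebras that are not factors.

\begin{theorem}\label{thm:amen}
If $V=I$, then $\M$ is amenable. If $V\ne I$, then $\M$ has no nonzero amenable direct summand. If $I$ is finite, then every central net satisfies $\|x_\lambda-E_{Z(\M)}(x_\lambda)\|_2\to0$.
\end{theorem}

Theorem~\ref{thm:gap} gives the exact condition for the last assertion when $I$ is infinite. The field $W_i$ is bounded precisely when $q_{ii}<1$. Combining Theorem~\ref{thm:full} and a rapid decay estimate with the general criteria of \cite{AJW26,ACW26}, we obtain the following.

\begin{theorem}\label{thm:cstar}
Suppose that $q_{ii}<1$ for all $i$, and let $\mathcal A=C^*(1,W_i:i\in I)$. Then each of the following is equivalent to \textup{(1)--(3)}: $\mathcal A$ is simple; $\tau$ is the only tracial state of $\mathcal A$; $\mathcal A$ has the Dixmier averaging property. If these hold and $V\neq I$, then $(\mathcal A,\tau)$ is selfless.
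\end{theorem}

The main idea is to give a meaning to the first letter of a Fock vector, so that one can argue as Murray and von Neumann did for free groups \cite{MvN43}. Words with different first letters are not orthogonal, and the annihilation operators are unbounded when $q_{ii}=1$. We therefore embed the Fock space in a larger one, where each pair of letters either commutes up to a sign or is blocked, and each letter has a random priority. There a word has a well-defined first letter, and its commutators with the right fields are small on long words.

Random commutation rules go back to Speicher \cite{Spe92}; for random graph products see \cite{Mlo04,COY24}. Words up to partial commutation are heaps in the sense of \cite{Vie86}, and our first letter comes from a lexicographic normal form of the kind studied in \cite{AK79}. The use of diffuse reference algebras, followed by propagation along $G_s$, is taken from \cite{Yan26}. We do not treat nontracial algebras or general Yang--Baxter operators of norm one.

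Section~\ref{sec:prelim} recalls the Fock construction, proves rapid decay, and deduces a smoothing property of the reference algebras. Section~\ref{sec:words} constructs the first letter. Section~\ref{sec:main} localizes almost central vectors and proves the theorems above.

\section{Preliminaries}\label{sec:prelim}
\subsection{The mixed Fock construction}
We recall some facts from \cite{BS94} and \cite[Section~2.1]{Yan26}. Let $\cH=\ell^2(I)$, with basis $(e_i)$, and write $e_w=e_{w_1}\otimes\cdots\otimes e_{w_n}$ for $w\in I^n$. Let $T_r$ act on positions $r,r+1$ by $e_i\otimes e_j\mapsto q_{ij}e_j\otimes e_i$. For any self-adjoint contractions satisfying the braid relations, the products $T_\sigma$ along reduced decompositions are well defined and $P^{(n)}=\sum_{\sigma\in S_n}T_\sigma$ is positive \cite{BS94}. The Fock space is $\F=\bigoplus_{n\ge0}\F_n$, where $\F_0=\C\Omega$ and $\F_n$ is the separated completion of $\cH^{\otimes n}$ for $\langle\,\cdot\,,P^{(n)}\,\cdot\,\rangle$.

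Let $l_i^*$ and $r_i^*$ be left and right tensor multiplication by $e_i$, with adjoints $l_i$ and $r_i$. Let $N_i$ count the letters equal to $i$, and put $N_A=\sum_{i\in A}N_i$ and $\Delta_i=\prod_jq_{ij}^{N_j}$. On vectors of finite degree,
\begin{equation}\label{eq:rel}
l_il_j^*=\delta_{ij}+q_{ij}l_j^*l_i,\qquad [l_i,r_j^*]=\delta_{ij}\Delta_i,\qquad \|l_i^*\xi\|\le\|(N_i+1)^{1/2}\xi\|,
\end{equation}
and the same holds with left and right exchanged. The fields $W_i=l_i+l_i^*$ and $W_i^r=r_i+r_i^*$ are essentially self-adjoint on these vectors. The algebra $\M$ is generated by the unitaries $e^{\ii tW_i}$. The vacuum state $\tau$ is a faithful normal trace, and $L^2(\M)=\F$. We write $x^r$ for right multiplication by $x\in\M$, so that $(e^{\ii tW_i})^r=e^{\ii tW_i^r}$. Polynomials in the fields lie in $L^p(\M)$ for all $p<\infty$, and $\tau(W_i^8)\le105$.

For $A\subseteq I$, let $\cC_A$ and $\M_A$ be the $C^*$-algebra and the von Neumann algebra generated by the $e^{\ii tW_i}$ with $i\in A$. Then $\M_A$ is the mixed $q$-Gaussian algebra of $Q|_A$. The conditional expectation $E_A$ onto $\M_A$ is the projection onto the closed span $\F_A$ of the words with letters in $A$.

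For $w\in I^n$ and $Y\subseteq\{1,\dots,n\}$, an \emph{inversion} is a pair $r<s$ with $r\notin Y$ and $s\in Y$. Let $q(w,Y)$ be the product of $q_{w_rw_s}$ over all inversions. The polynomial $W(\zeta)$ with $W(\zeta)\Omega=\zeta$ is given by the Wick formula
\begin{equation}\label{eq:wick}
W(e_w)=\sum_Yq(w,Y)\prod_{s\in Y}l_{w_s}^*\prod_{r\notin Y}l_{w_r},
\end{equation}
with both products in increasing order. Differentiating $e^{\ii tW_i}xe^{-\ii tW_i}$ gives
\begin{equation}\label{eq:exp}
\|[e^{\ii tW_i},x]\|_2\le|t|\,\|[W_i,x]\|_2\qquad(x\in L^4(\M)).
\end{equation}
If $N_i\eta=0$, then \eqref{eq:rel} gives
\begin{equation}\label{eq:delta}
\|(l_i^*-r_i^*)\eta\|^2=2\langle(1-\Delta_i)\eta,\eta\rangle .
\end{equation}
When $\eta$ is a polynomial, the left-hand side is $\|[W_i,\eta]\|_2^2$.

We shall use the standard Wold decomposition in the following form.

\begin{lemma}\label{lem:wold}
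Let $B\subseteq I$ be finite and let $\mathcal G=\bigoplus_{n\ge0}\mathcal G_n$ be a graded Hilbert space. Suppose that operators $m_i$, $i\in B$, lower the degree by one, are bounded on each $\mathcal G_n$, and satisfy $m_im_j^*=\delta_{ij}+q_{ij}m_j^*m_i$. Then $\mathcal G\cong\F_B\otimes\mathcal G^0$, where $\mathcal G^0$ is their common kernel, and $m_i$ corresponds to $l_i\otimes1$. Thus $\pi_m(x)=x\otimes1$ is a normal representation of $\M_B$. For $f,g$ of finite degree, $x\mapsto\langle\pi_m(x)f,g\rangle$ is $\|\cdot\|_2$-continuous.
\end{lemma}
\begin{proof}
The map $e_w\otimes\kappa\mapsto m_{w_1}^*\cdots m_{w_p}^*\kappa$ is isometric, since the relations determine all inner products. It is onto by induction on $n$, because $\mathcal G_n\ominus\mathcal G^0_n$ is the closure of $\sum_im_i^*\mathcal G_{n-1}$. A vector of finite degree is a finite sum of tensors $\zeta\otimes\kappa$ with $\zeta$ of finite degree. The last claim follows from $\langle x\zeta,\zeta'\rangle=\tau(xW(\zeta)W(\zeta')^*)$.
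\end{proof}

For $m=l$ and $\mathcal G=\F$, this representation is the usual left action of $\M_B$.

\subsection{Rapid decay}
The next estimate is due to Bo\.zejko \cite{Boz99} and Kr\'olak \cite{Kro05} when $\max|q_{ij}|<1$. Its deduction from the Wick formula is theirs. What is needed at the boundary is a bound on concatenation.

\begin{lemma}\label{lem:rd}
Suppose that $|I|=d<\infty$ and $q_{ii}<1$ for all $i$. There is $C$ such that $\|x\|\le C(n+1)^{2d+2}\|x\|_2$ for every polynomial $x$ of degree at most $n$ in the fields.
\end{lemma}
\begin{proof}
Let $\mu_k:\F_k\otimes\F\to\F$ be concatenation. Factoring $P^{(n)}$ over $S_k\times S_{n-k}$ gives
\[
\mu_k^*e_w=\sum_{|Y|=k}q(w,Y)\,e_{w|Y}\otimes e_{w|Y^c}.
\]
Call $w$ \emph{reduced} if, whenever $q_{aa}=-1$, any two occurrences of $a$ are separated by a neighbor of $a$ in $G_s$. All other words vanish in $\F$, because $e_a\otimes e_a=0$ for such $a$, and $e_a\otimes e_j=q_{aj}e_j\otimes e_a$ when $|q_{aj}|=1$. Put
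\[
L_k=\sup_{w\text{ reduced}}\ \sum_{|Y|=k}|q(w,Y)|.
\]
For reduced $w$, the vector $(\mu_k\mu_k^*)^pe_w$ is a combination of reduced words whose coefficients have $\ell^1$-norm at most $L_k^p$. So the spectral radius of $\mu_k\mu_k^*$ on each $\F_n$ is at most $L_k$, and $\|\mu_k\|^2\le L_k$.

Fix a reduced $w$ and a set $Y$. Call an inversion $(r,s)$ strict if $|q_{w_rw_s}|<1$, and let $c$ be the number of strict inversions. Let $\nu_a$ be the number of inversions with $w_r=w_s=a$. We claim that $\nu_a\le3c$. This is clear if $q_{aa}>-1$.

Otherwise, let $a_1<a_2<\cdots$ be the positions of $a$, and choose a position $b_j$ between $a_j$ and $a_{j+1}$ that carries a neighbor of $a$. Consider an inversion $(a_j,a_{j'})$. If $b_j\notin Y$, then $(b_j,a_{j'})$ is a strict inversion. If $b_{j'-1}\in Y$, then $(a_j,b_{j'-1})$ is one. Each such strict inversion determines $(j,j')$, so these cases account for at most $c$ inversions. In the remaining case $j\in U$ and $j'\in U'$, where
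\[
U=\{j:a_j\notin Y,\ b_j\in Y\},\qquad U'=\{j:b_{j-1}\notin Y,\ a_j\in Y\}.
\]
For $j_1\le j_2$ in $U$, the pair $(a_{j_1},b_{j_2})$ is a strict inversion, so $|U|^2\le2c$. Likewise $|U'|^2\le2c$. Hence $\nu_a\le c+|U||U'|\le3c$.

Choose $\theta\in(0,1)$ bounding all $|q_{ij}|$ that are smaller than $1$. Then $|q(w,Y)|\le\theta^c\le\prod_a\theta^{\nu_a/3d}$. The set $Y$ is determined by giving, for each $a$, the number of occurrences of $a$ in $Y$ and a partition of $\nu_a$. (The parts count, for each occurrence in $Y$, the earlier occurrences outside $Y$.) Therefore
\[
L_k\le(k+1)^d\prod_{p\ge1}(1-\theta^{p/3d})^{-d}.
\]

Let $\zeta\in\F_n$. By \eqref{eq:wick}, $W(\zeta)=\sum_{k=0}^n\mu_k(Z_k\otimes1)\mu_{n-k}^*$. Here $Z_k:\F_{n-k}\to\F_k$ is obtained from $\mu_k^*\zeta=\sum u\otimes v$ as $\sum\langle\,\cdot\,,\bar v\rangle u$, where $v\mapsto\bar v$ is the antiunitary that reverses words. Its Hilbert--Schmidt norm is $\|\mu_k^*\zeta\|$. Thus $\|W(\zeta)\|\le C(n+1)^{1+3d/2}\|\zeta\|$, and we sum over the degrees.
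\end{proof}

\subsection{Diffuse reference algebras}
A \emph{reference set} is either a singleton $B=\{a\}$ with $q_{aa}>-1$, or an edge $B=\{a,b\}$ of $G_s$ with $q_{aa}=q_{bb}=-1$. Put $h=W_a$ in the first case and $h=W_aW_b+W_bW_a$ in the second. The law of $h$ has no atoms \cite[Lemmas~2.2 and~2.3]{Yan26}.

Let $k\notin B$ be adjacent to $B$, that is, to some vertex of $B$. Define
\begin{equation}\label{eq:rho}
\rho_i=\Bigl(\frac{1+|q_{ik}|}2\Bigr)^{1/2}\quad(i\in B),\qquad \Gamma=\prod_{i\in B}\rho_i^{N_i}\quad\text{on }L^2(\M_B).
\end{equation}
Then $0<\rho_i\le1$ and $\prod_i\rho_i<1$.

\begin{lemma}\label{lem:smooth}
For every $\eps>0$ there are self-adjoint $\phi_1,\dots,\phi_D\in\cC_B$ and projections $p_1,\dots,p_D\in\M_B$ such that
\[
\sum_j\phi_j^2=1,\qquad p_j\phi_j=\phi_j,\qquad \Gamma p_j\in\M_B,\qquad\|\Gamma p_j\|\le\eps.
\]
\end{lemma}
\begin{proof}
The unitary $z=e^{2\pi\ii h}$ lies in $\cC_B$ and has an atomless law. Choose continuous real functions $f_j$ on the circle with $\sum f_j^2=1$, each supported in an arc $O_j$ of length $\delta$. Put $\phi_j=f_j(z)$ and $p_j=1_{O_j}(z)$. Then $\max_j\|p_j\|_2\to0$ as $\delta\to0$.

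Suppose first that $q_{aa}<1$. When $B$ is a pair, only alternating words in $\F_B$ are nonzero. So in both cases $\Gamma$ has norm at most $(\prod_i\rho_i)^{\lfloor n/2\rfloor}$ in degree $n$. Lemma~\ref{lem:rd} for $Q|_B$ gives $\|\Gamma p_j\|\le C\|p_j\|_2$.

If $q_{aa}=1$, then $W_a$ is a standard Gaussian variable. By Mehler's formula, $\Gamma p_j=g_j(W_a)$, where
\[
g_j(s)=\mathbb P\Bigl(\exp\bigl(2\pi\ii(\rho_as+\sqrt{1-\rho_a^2}\,Z)\bigr)\in O_j\Bigr)
\]
and $Z$ is standard Gaussian. A nondegenerate Gaussian law has a bounded density modulo $1$, so $\|g_j\|_\infty\le C\delta$.
\end{proof}

\section{Decorated words and their first letters}\label{sec:words}
\subsection{The decorated Fock space}
A \emph{decorated word} $x$ of length $n$ is a row of $n$ letters. The letter in position $r$ has a \emph{type} $w_r\in I$ and a \emph{label} $t_r\in[0,1]$. Each unordered pair of letters has a \emph{mark} $v_{rs}\in[0,1]$. Let $X_n$ be the set of such words, with counting measure on types and Lebesgue measure on labels and marks. We discard the null set where two labels coincide. Put
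\[
\epsilon_{rs}=\sgn(q_{w_rw_s})\,1\{v_{rs}<|q_{w_rw_s}|\},\qquad\text{so that}\qquad\int_0^1\epsilon_{rs}\,dv_{rs}=q_{w_rw_s}.
\]
Two letters \emph{block} each other if $\epsilon_{rs}=0$. Let $s_rx$ be obtained from $x$ by swapping the letters in positions $r$ and $r+1$; letters always carry their types, labels and marks with them. The swap is \emph{allowed} if these two letters do not block each other.

On $L^2(X_n)$ define $(\hat T_rf)(x)=\epsilon_{r,r+1}(x)f(s_rx)$. These are self-adjoint contractions satisfying the braid relations. Indeed, a product along a reduced decomposition permutes the letters and multiplies by $\epsilon$ once for each pair whose order is reversed. Hence $\hat P^{(n)}=\sum_\sigma\hat T_\sigma$ is positive. Let $\K_n$ be the separated completion of $L^2(X_n)$ for $\langle\,\cdot\,,\hat P^{(n)}\,\cdot\,\rangle$, and let $\K=\bigoplus_n\K_n$.

A function of decorated words is \emph{invariant} if allowed swaps do not change it. Multiplication by a bounded measurable invariant function commutes with every $\hat T_r$. Such functions therefore act on $\K$ as a commutative $*$-algebra, and inequalities between them are operator inequalities.

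Write $x'$ for $x$ with its leftmost letter deleted. Write $x\oplus_r*$ for $x$ with a new letter $*$ inserted in position $r$, and write $*x$ and $x*$ for insertion at the two ends. The symbol $\int_i d*$ means that $*$ has type $i$ and that its label and marks are integrated out. For $x\in X_n$, define
\begin{equation}\label{eq:lhat}
(\hat l_i^*f)(x)=1\{w_1=i\}f(x'),\qquad
(\hat l_if)(x)=\sum_{r=1}^{n+1}\int_i\Bigl(\prod_{s<r}\epsilon_{*s}\Bigr)f(x\oplus_r*)\,d*.
\end{equation}
These are adjoint for the new inner products. This follows from the factorization
\[
\hat P^{(n+1)}=\hat P'\,(1+\hat T_1+\hat T_1\hat T_2+\dots+\hat T_1\cdots\hat T_n),
\]
where $\hat P'$ is the sum over the permutations fixing the first position. Define $\hat r_i^*$ and $\hat r_i$ by the mirror formulas.

If $\prod_{s<r}\epsilon_{*s}\ne0$, then allowed swaps take $x\oplus_r*$ to $*x$. So for a bounded invariant function $\varphi$,
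\begin{equation}\label{eq:master}
\begin{split}
(\hat l_i\varphi\,\hat l_j^*f)(x)={}&\delta_{ij}\Bigl(\int_i\varphi(*x)\,d*\Bigr)f(x)\\
&+1\{w_1=j\}\sum_{r=2}^{n+1}\int_i\Bigl(\prod_{s<r}\epsilon_{*s}\Bigr)\varphi(*x)\,f(x'\oplus_{r-1}*)\,d*.
\end{split}
\end{equation}
Take $\varphi=1$ and integrate the mark $v_{*1}$ first. This gives $\hat l_i\hat l_j^*=\delta_{ij}+q_{ij}\hat l_j^*\hat l_i$. In particular $\|\hat l_i^*f\|^2\le\|f\|^2+\|\hat l_if\|^2$. By induction on $n$, these operators are well defined and bounded on each $\K_n$, and so are their mirror images.

Let $J:\F\to\K$ send $\sum_wf(w)e_w$ to the function $f$, which depends only on types. Integrating out the marks shows that $J$ is an isometry. It also shows that $J$ intertwines $l_i,l_i^*,r_i,r_i^*$ with $\hat l_i,\hat l_i^*,\hat r_i,\hat r_i^*$. For finite $B$, Lemma~\ref{lem:wold} gives a normal representation $\pi=\pi_{\hat l}$ of $\M_B$ on $\K$, and $\pi(x)J=Jx$.

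\subsection{Compression by a distinguished letter}
Throughout this subsection, $B$ is a reference set and $k\notin B$ is adjacent to $B$.

\begin{definition}
A positive operator $T$ on $\F$ is \emph{$B$-small} if for every $\eps>0$ there are self-adjoint $\phi_1,\dots,\phi_D\in\cC_B$ with $\sum_j\phi_j^2=1$ and $\sum_j\phi_jT\phi_j\le\eps$.
\end{definition}

A \emph{pointer} is a measurable rule $y$ that selects a letter of type $k$ in each decorated word containing one. We require that the selected letter does not change under allowed swaps, or when a letter of type in $B$ is added at the left end. With $\rho_i$ as in \eqref{eq:rho}, let $\Lambda_y$ be the indicator of the words that contain a letter of type $k$ and satisfy
\[
v_{ry}<\rho_{w_r}^2\quad\text{for every letter $r$ of type in $B$ to the left of $y$}.
\]
Since $\rho_i^2\ge|q_{ik}|$, a letter violating this inequality blocks $y$ and cannot pass it. Thus $\Lambda_y$ is invariant and defines a projection on $\K$.

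\begin{lemma}\label{lem:pointer}
For every pointer $y$, the operator $J^*\Lambda_yJ$ is $B$-small.
\end{lemma}
\begin{proof}
Write $\Lambda=\Lambda_y$ and let $i,j\in B$. For a new letter $*$ of type $i$,
\begin{equation}\label{eq:Lambda}
\Lambda(*x)=\Lambda(x)\,1\{v_{*y}<\rho_i^2\}.
\end{equation}
Hence $\Lambda\hat l_i^*=\Lambda\hat l_i^*\Lambda$, and $\hat l_i$ preserves $\Lambda\K$.

Apply \eqref{eq:master} with $\varphi=\Lambda$ and $f=\Lambda f$, at a word $x$ with $\Lambda(x)=1$. The first term is $\delta_{ij}\rho_i^2f(x)$. In the second term $w_1\in B$, so $x$ and $x'$ have the same selected letter. If $\prod_{s<r}\epsilon_{*s}\ne0$ and $f(x'\oplus_{r-1}*)\ne0$, then $\Lambda(*x')=1$. Therefore $v_{*y}<\rho_i^2$, and $\Lambda(*x)=1$ by \eqref{eq:Lambda}. The factor $\Lambda(*x)$ can thus be omitted, and we obtain
\[
\Lambda\hat l_i\Lambda\hat l_j^*\Lambda=\delta_{ij}\rho_i^2\Lambda+q_{ij}\Lambda\hat l_j^*\hat l_i\Lambda .
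\]
So the operators $m_i=\rho_i^{-1}\hat l_i|_{\Lambda\K}$ satisfy the hypotheses of Lemma~\ref{lem:wold}.

In each term of \eqref{eq:wick}, every letter occurs once, and the creation operators stand on the left. Consequently, for $f,g\in\Lambda\K$ of finite degree and every polynomial $x$ in the fields indexed by $B$,
\[
\langle\pi(x)f,g\rangle=\langle\pi_m(\Gamma x)f,g\rangle .
\]
Both sides are $\|\cdot\|_2$-continuous in $x$. Thus $\Lambda\pi(x)\Lambda=\pi_m(\Gamma x)$ on $\Lambda\K$ whenever $x$ and $\Gamma x$ are bounded.

Take $\phi_j,p_j$ from Lemma~\ref{lem:smooth}. Then $\|\pi(p_j)\Lambda\pi(p_j)\|=\|\Lambda\pi(p_j)\Lambda\|\le\eps$, and so
\[
\phi_jJ^*\Lambda J\phi_j=\phi_jJ^*\pi(p_j)\Lambda\pi(p_j)J\phi_j\le\eps\phi_j^2.
\]
Summing over $j$ proves the lemma.
\end{proof}

Our first choice of pointer will handle short words.

\begin{lemma}\label{lem:short}
There is a $B$-small operator $T$ that commutes with $x^r$ for all $x\in\cC_B$ and satisfies
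\[
T\ge2^{-N_B}(1-E_{I\setminus\{k\}}).
\]
\end{lemma}
\begin{proof}
Let $y$ be the letter of type $k$ with the smallest label, and put $T=J^*\Lambda_yJ$. Adding a letter of type $i\in B$ at the right end does not change $\Lambda_y$. So $T$ commutes with $r_i^*$, hence with $r_i$ and with $e^{\ii tW_i^r}$.

For $\xi\in\F_n$, the functions $J\xi$ and $\hat P^{(n)}J\xi$ depend only on the types and the $\epsilon_{rs}$. Condition on these and on the labels. A letter of type in $B$ that does not block $y$ satisfies the inequality in the definition of $\Lambda_y$. A letter that blocks $y$ satisfies it with probability $1/2$, independently of the others. The conditional expectation of $\Lambda_y$ is therefore an invariant function, and it is at least $2^{-N_B}$ on words containing type $k$.
\end{proof}

\subsection{The head of a word}
Fix a finite set $A\subseteq I$. Given a decorated word, disregard all letters whose type is not in $A$. Remove the remaining letters one at a time as follows. A letter is \emph{available} if no letter still present on its right blocks it. At each step, remove the available letter with the largest label. The letter removed last is the \emph{head}.

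Allowed swaps preserve the relative position of blocking letters, so they do not change the order of removal. We need three further observations.
\begin{enumerate}
\item[(H1)] No letter of type in $A$ to the left of the head blocks it. Such a letter could not be removed before the head.
\item[(H2)] Adding a letter at the left end does not change the order in which the old letters are removed, because it never affects their availability. So the new head is either the old head or the new letter. If the new letter has type in $A$ and blocks the old head, it becomes the head.
\item[(H3)] Let $z$ be the letter of type in $A$ with the smallest label. Adding a letter with a larger label at the right end does not change the head.
\end{enumerate}
To prove (H3), say that $u$ lies under $z$ if there is a chain of letters from $u$ to $z$, with types in $A$, each to the left of the next and blocking it. No such letter can be removed before $z$. On the other hand, $z$ is removed only when it is the sole available letter, and then every other letter still present lies under $z$. So the head is determined by $z$ and the letters under it. The added letter changes neither.

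For $k\in A$, let $H_k$ be the indicator of the words whose head has type $k$. Put $\sH_k=J^*H_kJ$. These are positive contractions on $\F$ that commute with all $N_j$, and
\begin{equation}\label{eq:sum}
\sum_{k\in A}\sH_k=1-E_{I\setminus A}.
\end{equation}

\begin{proposition}\label{prop:head}
Let $k\in A$.
\begin{enumerate}
\item[(i)] If $k$ is adjacent to a reference set $B\subseteq A\setminus\{k\}$, then $\sH_k$ is $B$-small.
\item[(ii)] If $q_{kk}=-1$ and $j\in A\setminus\{k\}$, then $(1-|q_{jk}|)\sH_j\le2W_k\sH_kW_k+2\sH_k$.
\item[(iii)] For $i\in A$ and $\xi$ of finite degree, $\|[\sH_k,r_i^*]\xi\|\le\|(N_A+1)^{-1/2}\xi\|$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $y$ be the last letter of type $k$ to be removed. This is a pointer by (H2). If the head has type $k$, then it is $y$, and (H1) gives $\Lambda_y=1$. Thus $H_k\le\Lambda_y$, and Lemma~\ref{lem:pointer} applies.

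(ii) Here $W_k$ is a symmetry, and so is $\pi(W_k)=\hat l_k+\hat l_k^*$. By (H2), $(1-H_k)\hat l_k^*H_k=0$. Taking adjoints, we get
\[
H_k\pi(W_k)(1-H_k)=H_k\hat l_k^*(1-H_k).
\]
Apply \eqref{eq:master} with both indices equal to $k$, with $\varphi=H_k$ and $f=(1-H_k)f$, at a word $x$ with $H_k(x)=0$. Consider a term of the sum with $\prod_{s<r}\epsilon_{*s}\ne0$ and $H_k(*x)=1$. By (H2), the head of $*x$ is $*$. Swap the leftmost letter of $x$ past $*$ and delete it. By (H2) again, the head of $*x'$ is $*$. Hence $f(x'\oplus_{r-1}*)=0$, and the whole sum vanishes. Therefore
\[
(1-H_k)\hat l_kH_k\hat l_k^*(1-H_k)=\beta\,(1-H_k),\qquad\beta(x)=\int_kH_k(*x)\,d*.
\]
If the head of $x$ has type $j$, then $*$ blocks it with probability $1-|q_{jk}|$. So $\beta\ge(1-|q_{jk}|)H_j$. For every $f\in\K$ we conclude that
\[
\sqrt{1-|q_{jk}|}\,\|H_jf\|\le\|H_k\pi(W_k)(1-H_k)f\|\le\|H_k\pi(W_k)f\|+\|H_kf\|.
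\]
Take $f=J\xi$ and square.

(iii) We may assume that $\xi\in\F_n$. Put $f=J\xi$ and $g=[H_k,\hat r_i^*]f$, so that $[\sH_k,r_i^*]\xi=J^*g$. Let $t_{\min}(x)$ be the smallest label of a letter of type in $A$, or $1$ if there is none. The function $g$ is supported on words $x*$ with $*$ of type $i$, and there
\[
g(x*)=\bigl(H_k(x*)-H_k(x)\bigr)f(x).
\]
By (H3), this vanishes unless $t_*<t_{\min}(x)$. So, on the support of $g$, the rightmost letter has the smallest label among the letters of type in $A$. Only permutations fixing the last position can then contribute to $\langle g,\hat P^{(n+1)}g\rangle$. Since $H_k(x*)-H_k(x)$ is unchanged by allowed swaps within $x$,
\[
\|g\|^2=\langle\beta'f,f\rangle_\K,\qquad\text{where}\quad\beta'(x)=\int_i\bigl(H_k(x*)-H_k(x)\bigr)^2d*\le t_{\min}(x).
\]
Both $\beta'$ and $t_{\min}$ are invariant, and neither $f$ nor $\hat P^{(n)}f$ depends on the labels. The minimum of $m$ uniform labels has mean $1/(m+1)$. Hence
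\[
\|g\|^2\le\langle t_{\min}f,f\rangle_\K=\langle(N_A+1)^{-1}\xi,\xi\rangle.\qedhere
\]
\end{proof}

\section{The spectral gap and fullness theorems}\label{sec:main}
\subsection{Localization and propagation of almost central vectors}
\begin{theorem}\label{thm:local}
Let $A\subseteq I$ be nonelementary and let $(\xi_\lambda)$ be a bounded net in $L^2(\M)$. Then $\|[e^{\ii tW_i},\xi_\lambda]\|\to0$ for all $i\in A$ and $t\in\R$ if and only if
\[
\|\xi_\lambda-E_{I\setminus A}\xi_\lambda\|\to0\qquad\text{and}\qquad\|\xi_\lambda-\Delta_i\xi_\lambda\|\to0\quad(i\in A).
\]
\end{theorem}
\begin{proof}
Sufficiency follows from \eqref{eq:exp} and \eqref{eq:delta}. For necessity, it is enough to prove convergence along an arbitrary cofinal ultrafilter $\mathcal U$. Let $B(\F)$ act diagonally on the Hilbert space ultrapower $\F^{\mathcal U}$, and let $\xi$ be the class of $(\xi_\lambda)$. Call $\eta\in\F^{\mathcal U}$ \emph{central} if $x\eta=x^r\eta$ for all $x\in\cC_A$. Then $\xi$ is central. We begin with two facts about a central vector $\eta$.

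\smallskip
\emph{Localization. Let $B\subseteq A$ be a reference set and let $T$ be $B$-small. If $Tx^r\eta=x^rT\eta$ for all $x\in\cC_B$, then $T\eta=0$.} Indeed, for every $\eps>0$,
\[
\langle T\eta,\eta\rangle=\sum_j\langle T\phi_j^r\eta,\phi_j^r\eta\rangle=\sum_j\langle T\phi_j\eta,\phi_j\eta\rangle\le\eps\|\eta\|^2.
\]

\emph{Propagation. If $k\in A$ and $E_{I\setminus\{k\}}\eta=\eta$, then $\Delta_k\eta=\eta$, and $E_{I\setminus\{j\}}\eta=\eta$ for all neighbors $j$ of $k$.} To see this, let $R_0$ and $R_1$ be the projections onto $N_k=0$ and $N_k=1$. Lemma~\ref{lem:wold} and its mirror image give
\[
R_1\bigl(e^{\ii tW_k}-e^{\ii tW_k^r}\bigr)R_0=\tau(W_ke^{\ii tW_k})\,(l_k^*-r_k^*)R_0 .
\]
The scalar is nonzero for small $t\ne0$, so \eqref{eq:delta} gives $\Delta_k\eta=\eta$. The second claim follows from $(1-|q_{jk}|)(1-E_{I\setminus\{j\}})\le1-\Delta_k$.

\smallskip
Since $A$ is nonelementary, it contains a reference set $B_0$ and a vertex $k_0\notin B_0$ adjacent to $B_0$. If some $a\in A$ has $q_{aa}>-1$, take $B_0=\{a\}$. Otherwise $|A|\ge3$, and we use a path with three vertices.

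We now separate short and long words. Let $P_L$ be the projection onto $N_A\le L$. Let $P$ be the supremum of the projections $P_L$ acting on $\F^{\mathcal U}$. By \eqref{eq:rel}, for $i\in A$ and fixed $L$ and $t$,
\begin{equation}\label{eq:tail}
\sup_{|s|\le|t|}\|(1-P_{L'})e^{\ii sW_i}P_L\|\le\sum_{m>L'-L}\frac{(2|t|)^m}{m!}\sqrt{\frac{(L+m)!}{L!}}\longrightarrow0\qquad(L'\to\infty).
\end{equation}
The same holds for $W_i^r$. Thus $P$ commutes with the left and right actions of $\cC_A$. It also commutes with every bounded operator on $\F$ that commutes with $N_A$. In particular, $\xi_0=P\xi$ and $\xi_\infty=(1-P)\xi$ are central.

\smallskip
\emph{Short words.} Take $T$ from Lemma~\ref{lem:short} for $B_0$ and $k_0$. Localization gives $T\xi_0=0$. Since $T\ge2^{-L}P_L(1-E_{I\setminus\{k_0\}})$ for every $L$, we get $E_{I\setminus\{k_0\}}\xi_0=\xi_0$. Propagation along the connected set $A$ gives $E_{I\setminus A}\xi_0=\xi_0$ and $\Delta_i\xi_0=\xi_0$ for all $i\in A$.

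\smallskip
\emph{Long words.} Let $i,k\in A$. The commutator $C_1=[\sH_k,r_i^*]$ raises $N_A$ by one. By Proposition~\ref{prop:head}(iii), $C=[\sH_k,W_i^r]=C_1-C_1^*$ is therefore bounded, and $\|C(1-P_L)\|\to0$. The vectors of finite degree are a core for $W_i^r$ and are preserved by $\sH_k$. Hence
\[
[\sH_k,e^{\ii tW_i^r}]=\ii\int_0^te^{\ii(t-s)W_i^r}\,C\,e^{\ii sW_i^r}\,ds.
\]
Together with \eqref{eq:tail}, this gives $\|[\sH_k,e^{\ii tW_i^r}](1-P_L)\|\to0$. So on $(1-P)\F^{\mathcal U}$, each $\sH_k$ commutes with the right action of $\cC_A$.

Localization and Proposition~\ref{prop:head}(i) now give $\sH_{k_0}\xi_\infty=0$. Suppose that $\sH_k\xi_\infty=0$ and that $j\in A$ is a neighbor of $k$. If $q_{kk}>-1$, then $\{k\}$ is a reference set, and the same argument gives $\sH_j\xi_\infty=0$. If $q_{kk}=-1$, then $W_k\in\cC_A$ and
\[
\sH_kW_k\xi_\infty=\sH_kW_k^r\xi_\infty=W_k^r\sH_k\xi_\infty=0,
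\]
so $\sH_j\xi_\infty=0$ by Proposition~\ref{prop:head}(ii). By connectedness, all $\sH_k$ annihilate $\xi_\infty$. Then \eqref{eq:sum} gives $\xi_\infty=P_0\xi_\infty=0$. Thus $\xi=\xi_0$, which proves the theorem.
\end{proof}

\subsection{The signed algebra and the spectral gap over the center}
We use the following description of $\M_V$ from \cite[Section~3.2 and Theorem~3.4]{Yan26}. It is generated by an algebra $\mathcal R\subseteq Z(\M)$ and by symmetries $u_\alpha$, $\alpha\in\mathcal T$. These symmetries are $\sgn(W_i)$ for $i\in S$, together with three symmetries for each two-vertex component of $V$. Put $G=\mathbb F_2^{(\mathcal T)}$, and for $\eta\in G$ let $u_\eta$ be the corresponding ordered product. There are characters $\chi_\sigma:G\to\{\pm1\}$, indexed by $\sigma\in\mathcal T\sqcup(I\setminus V)$, such that
\[
u_\alpha u_\eta=\chi_\alpha(\eta)u_\eta u_\alpha,\qquad W_ku_\eta=\chi_k(\eta)u_\eta W_k\quad(k\notin V).
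\]
Let $K$ be their common kernel. Then there are orthogonal decompositions
\begin{equation}\label{eq:center}
L^2(\M_V)=\bigoplus_{\eta\in G}L^2(\mathcal R)u_\eta,\qquad L^2(Z(\M))=\bigoplus_{\eta\in K}L^2(\mathcal R)u_\eta .
\end{equation}
For $k\notin V$, the operator $\Delta_k$ acts on $L^2(\mathcal R)u_\eta$ as $\chi_k(\eta)$. We write $E_Z$ for the conditional expectation onto $Z(\M)$.

\begin{theorem}\label{thm:gap}
The following are equivalent.
\begin{enumerate}
\item[(a)] Every central net satisfies $\|x_\lambda-E_Zx_\lambda\|_2\to0$.
\item[(b)] There are finite sets $F\subseteq I\setminus V$ and $\mathcal T_0\subseteq\mathcal T$ and a constant $C$ such that
\[
\|x-E_Zx\|_2^2\le C\Bigl(\sum_{i\in F}\|[W_i,x]\|_2^2+\sum_{\alpha\in\mathcal T_0}\|[u_\alpha,x]\|_2^2\Bigr)\qquad(x\in\M).
\]
\item[(c)] The subgroup $K$ has finite index in $G$, and there are a finite set $F\subseteq I\setminus V$ and $\theta<1$ such that every $j\notin F\cup V$ satisfies $|q_{ij}|\le\theta$ for some $i\in F$.
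\end{enumerate}
\end{theorem}
\begin{proof}
(c)$\Rightarrow$(b). Enlarge $F$ and choose a finite set $\mathcal T_0$ so that $F$ is a finite union of nonelementary sets and the characters indexed by $F\cup\mathcal T_0$ have common kernel $K$. Suppose that no constant $C$ works. Then there are $x_n\in\M$ with $\|x_n\|_2=1$ and $E_Zx_n=0$ for which all the commutators in (b) tend to zero. By \eqref{eq:exp} and Theorem~\ref{thm:local},
\[
\|x_n-E_{I\setminus\{i\}}x_n\|_2\to0,\qquad\|x_n-\Delta_ix_n\|_2\to0\qquad(i\in F).
\]
A word with a letter outside $V$ either has a letter in $F$, or satisfies $|\Delta_i|\le\theta$ for some $i\in F$. Taking $\theta\geq0$, we obtain
\[
(1-\theta)(1-E_V)\le\sum_{i\in F}\bigl((1-E_{I\setminus\{i\}})+(1-\Delta_i)\bigr).
\]
So $y_n=E_Vx_n$ satisfies $\|x_n-y_n\|_2\to0$. By \eqref{eq:center}, $y_n$ has components only in summands with $\eta\notin K$. On each of these, one of the chosen characters equals $-1$. Thus
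\[
4\|y_n\|_2^2\le\sum_{i\in F}\|y_n-\Delta_iy_n\|_2^2+\sum_{\alpha\in\mathcal T_0}\|[u_\alpha,y_n]\|_2^2\longrightarrow0,
\]
a contradiction.

(b)$\Rightarrow$(a). A central net is bounded in operator norm, and each $W_i$ is an $L^2$-limit of elements of $\M$. So $\|[W_i,x_\lambda]\|_2\to0$.

(a)$\Rightarrow$(c). Suppose that $K$ has infinite index. For each finite set $\Sigma$ of characters $\chi_\sigma$, choose $\eta_\Sigma\notin K$ in their common kernel. The unitaries $u_{\eta_\Sigma}$ eventually commute with each generator of $\M$, so they form a central net. They satisfy $E_Zu_{\eta_\Sigma}=0$, contrary to (a).

Suppose next that the second condition in (c) fails. Fix a finite set $F\subseteq I$ and $\theta\in(0,1)$. Applying the failure to larger and larger finite sets gives infinitely many $j\notin F\cup V$ with $|q_{ij}|>\theta$ for all $i\in F$. (For $i\in V$ this inequality is automatic.) Two of them, $j\ne j'$, have the same signs on $F$, so $q_{ij}q_{ij'}>\theta^2$ for all $i\in F$.

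Put $x=W_jW_{j'}$. Then $x\Omega=e_j\otimes e_{j'}$ is a unit vector orthogonal to $L^2(\M_V)$. By \eqref{eq:exp} and \eqref{eq:delta},
\[
\|[e^{\ii tW_i},x]\|_2\le|t|\sqrt{2(1-\theta^2)}\qquad(i\in F).
\]
H\"older's inequality gives $\|x\|_4^2\le\sqrt{105}<11$. By spectral truncation, $x$ is within $L^2$-distance $1/2$ of the closed convex set $\{y\in\M:\|y\|\le22\}$. Let $y_{F,\theta}$ be the point of this set nearest to $x$. The nearest-point map is $1$-Lipschitz and commutes with unitary conjugations. So $y_{F,\theta}$ satisfies the same commutator bound as $x$. As $F$ increases and $\theta\to1$, these elements form a central net. But $\|y_{F,\theta}-E_Zy_{F,\theta}\|_2\ge1/2$, contrary to (a).
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem~\ref{thm:full}]
Each of (a), (b) and (c) implies that $\M$ is a factor, so we may assume (1)--(3). Then $\mathcal T=V=S$, the symmetries $u_\alpha$ are the fields $W_i$ with $i\in S$, and $K=0$. Hence $K$ has finite index exactly when $S$ is finite. A set $F$ as in (4) must contain $S$, and $|q_{ij}|=1$ whenever $i\in S$ and $j\ne i$. So (4) is equivalent to condition (c) of Theorem~\ref{thm:gap}. That theorem gives (a)$\Leftrightarrow$(c)$\Rightarrow$(b). The implication (b)$\Rightarrow$(a) follows as in its proof.
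\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amen}]
If $V=I$, then $\M$ is the weak closure of the directed union of the type I algebras generated by $\mathcal R$ and finitely many $u_\alpha$. So it is amenable.

If $V\ne I$, choose a nonelementary set $A$. By Theorem~\ref{thm:full} applied to $Q|_A$, the algebra $\M_A$ is a full factor. It is infinite dimensional because it contains a diffuse reference algebra. An amenable $\mathrm{II}_1$ factor with separable predual is hyperfinite \cite{Con76} and so has property Gamma. Hence $\M_A$ is not amenable. For each nonzero central projection $z$, the finite algebra $z\M$ contains $z\M_A\cong\M_A$, and so it is not amenable either.

Finally, condition (c) of Theorem~\ref{thm:gap} holds whenever $I$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cstar}]
Suppose that one of (1)--(3) fails, and take the first that does. By \cite[Section~3]{Yan26}, $\mathcal A$ then contains a nonscalar central element. In the three cases it is $W_i^2$, $(W_aW_b+W_bW_a)^2$, and $\prod_{j\in A}W_j$, respectively. So $\mathcal A$ is not simple, has more than one tracial state, and does not have the Dixmier averaging property.

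Now assume (1)--(3). We use the following results for a unital $C^*$-algebra with a faithful trace and finitely many self-adjoint generators. Suppose that the generators satisfy a spectral gap inequality as in Theorem~\ref{thm:full}(b) and a polynomial bound as in Lemma~\ref{lem:rd}. Then the algebra has the Dixmier averaging property \cite[Theorem~A]{AJW26}. If it is infinite dimensional, it is also selfless \cite[Theorem~1.1]{ACW26}. These results apply to $\mathcal A_F=C^*(1,W_i:i\in F)$ whenever $F$ is finite and $\M_F$ is a factor.

We claim that every finite subset of $I$ lies in such an $F$. First enlarge it to a union $F$ of a finite subset of $S$ and finitely many nonelementary sets. Then $Q|_F$ satisfies (1) and (2), and its isolated vertices are those of $F\cap S$. Let $K_F$ be the finite group of those $\eta$ supported in $F\cap S$ for which $u_\eta$ commutes with all $W_j$, $j\in F$. If $0\ne\eta\in K_F$, then by (3) some $W_k$ anticommutes with $u_\eta$.

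If $k\notin S$, add to $F$ a nonelementary set containing $k$. If $k\in S$, add $k$ itself. In the second case no element of the new group involves $k$, since the corresponding monomial would anticommute with $u_\eta$. In both cases, then, $K_F$ is replaced by a proper subgroup. After finitely many steps $K_F=0$, which is (3) for $Q|_F$. This proves the claim.

Thus $\mathcal A$ is the closure of a directed union of such algebras $\mathcal A_F$. The Dixmier averaging property passes to this closure. Since $\tau$ is faithful, it implies simplicity and uniqueness of the trace. If $V\ne I$, we may take each $F$ to contain a nonelementary set. Then each $\mathcal A_F$ is infinite dimensional, hence selfless. Selflessness passes to closures of directed unions \cite[Section~4]{Rob23}, so $(\mathcal A,\tau)$ is selfless.
\end{proof}

\section*{Use of Artificial Intelligence}
This paper, including its proofs, was written by an AI system. It has not been refereed.

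\end{document}
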